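\documentclass{amsart}
\usepackage{amssymb, enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\pa{\partial}
\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbT{\mathbb T}
\newcommand\bbZ{\mathbb Z}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\QAC{\operatorname{QAC}}
\newcommand\SU{\operatorname{SU}}

\begin{document}
\title[Warped QAC Calabi-Yau $3$-folds via the maximum principle]{Warped QAC Calabi-Yau $3$-folds via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chiu, Conlon and Rochon on Calabi-Yau warped $\QAC$-metrics on smoothings of $3$-dimensional cones with lines of orbifold singularities. The proof rests on explicit barriers and separation of variables. It gives the same asymptotics and allows every warping exponent in $[0,1)$.
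\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a complete Calabi-Yau manifold of complex dimension $m$, a ball of radius $R$ has volume at most a constant times $R^{2m}$, and the volume growth is called maximal when this order is attained. The best understood examples are asymptotic to a cone with smooth link. They were constructed in \cite{Calabi, Kronheimer, TY2, Stenzel, Joyce, vanC, CH}, among other places, and classified in \cite{CH3}. Singular links occur for Joyce's metrics on resolutions of $\bbC^m/\Gamma$ \cite{Joyce} and for the quasi-asymptotically conical ($\QAC$) metrics of \cite{DM, CDR}. They also occur for the metrics on smoothings of product cones found in \cite{Li, CR21, Sz} and generalized in \cite{CR24}; see \cite{LM} for related examples on small resolutions. Along the singular rays of the cone these last metrics look like warped products, and they are called warped $\QAC$-metrics.

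Chiu, Conlon and Rochon \cite[Theorem~2.6]{CCR} treated cones that are not products. They start from a Calabi-Yau cone $C_0=\{P=0\}\subset\bbC^4$ of weighted degree $d$ with orbifold singularities along some coordinate axes, the transverse singularities having weighted degree $d_s$. On suitable smoothings $\{P=Q\}$ with $Q$ of weighted degree $\ell$, they obtain a Calabi-Yau warped $\QAC$-metric asymptotic to the cone with rate $4$. Their numerical hypotheses amount to asking that the warping exponent
$$
\nu=1-\frac{d-\ell}{d_s}
$$
lie in $[0,\frac79)$. The proof runs through the theory of \cite{CR24}: a compactification by weighted blow-ups, mapping properties of the Laplacian obtained by the heat kernel method of \cite{DM}, a fixed point argument near infinity, and a global solution of the Monge-Amp\`ere equation. Very recently, Liu \cite{Liu} proved a far more general existence theorem, using uniform pluripotential estimates on projective compactifications and an iteration over scales. Its conclusion is Gromov-Hausdorff convergence to the cone, without a rate or a model along the singular rays.

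The purpose of this paper is to prove the theorem of \cite{CCR}, asymptotics included, without either theory. Our version is Theorem~\ref{main} below, and it holds for all $\nu\in[0,1)$. We start from the usual glued metric and use two observations.
\begin{enumerate}
\item An approximate inverse of the Laplacian is enough, and one is easy to write down. If $\rho$ is the radial function, the operator $\Delta-\Lambda\rho^{-2}$ has an explicit barrier for $\Lambda$ large, even when growing solutions are needed. The error made by using it in place of $\Delta$ is so mild along the singular rays that separation of variables on the orbifold cone removes it. Finitely many such corrections make the Ricci potential decay like $\rho^{-4}$.
\item The corrected metric has a global K\"ahler potential, and explicit functions of this potential are barriers for the Monge-Amp\`ere equation. They give the $C^0$ estimate and the decay of the solution at once.
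\end{enumerate}
No heat kernel, Fredholm theory, global Sobolev inequality or fixed point argument is needed. Besides standard linear elliptic theory, the proof of Theorem~\ref{main} quotes two results. One is the existence of asymptotically conical Calabi-Yau metrics on surfaces, used in Lemma~\ref{ale}. The other is the theorem of Cheng and Yau, together with Yau's estimates, stated as Theorem~\ref{chengyau}.

For the toric cones $C_{k,l}=\{z_1^lz_2^k=z_3z_4\}$ we obtain the following, which contains \cite[Theorem~1.1]{CCR}.

\begin{theorem}\label{intro}
Let $k\ge2$. The hypersurfaces
\begin{align*}
z_1z_2^k-z_3z_4&=z_1^m+1, && 1\le m\le 2k-1,\\
z_1^kz_2^k-z_3z_4&=z_1^m+z_2^m+c, && \tfrac{2k}3\le m<2k,\quad c\in\bbC \text{ generic},
\end{align*}
carry complete Calabi-Yau warped $\QAC$-metrics of maximal volume growth, whose tangent cones at infinity are $C_{k,1}$ and $C_{k,k}$ respectively.
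\end{theorem}

\begin{remark}
Several ingredients are borrowed. The glued metric is that of \cite{CCR}, which follows \cite{Li,CR21,Sz}. Improving the Ricci potential in finitely many linear steps goes back to \cite{TY2} and \cite[Lemma~2.12]{CH}. The linear problem is split between the cone and its singular rays in \cite{Sz}, and barriers with two weights appear in \cite[Chapter~9]{Joyce}. Lemma~\ref{bochner} is known for smooth links \cite{CT,GMSY,CH,HS}, and discarding pluriharmonic terms is a device also used in \cite{CS,Liu}. The subsolution in Proposition~\ref{global} is modelled on Calabi's ansatz \cite{Calabi}. For $\nu\ge\frac79$, the existence of a Calabi-Yau metric with tangent cone $C_0$ already follows from \cite{Liu}, and only the finer asymptotics appear to be new.
\end{remark}

We state the main result in \S~\ref{s.main}. The Poisson equation on the cone is solved in \S~\ref{s.cone}, the glued metric is constructed in \S~\ref{s.approx}, and the proof is completed in \S~\ref{s.ma}. Theorem~\ref{intro} is deduced in \S~\ref{s.ex}.

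\section{Main result}\label{s.main}

We write $dd^c=\frac{\sqrt{-1}}2\pa\overline\pa$. For a K\"ahler form $\omega$, we set $\Delta u=\operatorname{tr}_\omega dd^cu$ and $|\pa u|^2=\frac14|du|^2$. Thus $4\Delta$ is the Riemannian Laplacian and $\Delta H(u)=H'\Delta u+H''|\pa u|^2$. The notation $a\asymp b$ means $C^{-1}b\le a\le Cb$.

Let $\bbR^+$ act diagonally on $\bbC^4$ with positive real weights $w_1,\dots,w_4$, and let $P$ be a polynomial that is homogeneous of degree $d$. Suppose that $C_0=\{P=0\}$ has a Calabi-Yau cone metric $g_{C_0}$ whose dilations are given by this action. If $r$ is the distance to the apex and $\Omega=dz/dP$ is the residue form, its K\"ahler form $\omega_0=dd^cr^2$ satisfies
$$
\omega_0^3=c_0\,\Omega\wedge\overline\Omega
$$
for a constant $c_0$. Comparing degrees gives $\sum w_j=d+3$.

\begin{assumption}\label{A1}
The singular set of $C_0$ is a union of coordinate axes $L_1,\dots,L_s$, where $L_i$ is the $z_i$-axis, and $(C_0\setminus\{0\},g_{C_0})$ is a K\"ahler orbifold.
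\end{assumption}

Rescale the coordinates so that $r=|z_i|^{1/w_i}$ on $L_i$. Near $L_i\setminus\{0\}$ we use the coordinates $t$ and $\eta=(\eta_j)_{j\ne i}$ defined by
$$
z_i=t^{w_i},\qquad z_j=t^{w_j}\eta_j,\qquad\text{so that}\qquad P=t^dp(\eta)
$$
for a polynomial $p$. We usually suppress the dependence on $i$. These coordinates are multivalued: the monodromy around $z_i=0$ multiplies $t$ and each $\eta_j$ by a constant of modulus one. By Euler's identity and the next assumption, the critical points of $p$ lie on $\{p=0\}$, so the origin is the only one.

\begin{assumption}\label{A2}
For each $i\le s$, there is an isomorphism $\{p=0\}\cong\bbC^2/\Gamma$, with $\Gamma\subset\SU(2)$ finite, under which the dilations of $\bbC^2$ come from a diagonal action on $\bbC^3$ with positive weights $v_j$. For this action, $p$ is homogeneous of a degree $d_s$ that does not depend on $i$.
\end{assumption}

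Let $Z$ be the coordinate on $\bbC^2$, so that $(t,Z)$ is an orbifold chart. The $\eta_j$ lift to homogeneous $\Gamma$-invariant polynomials in $Z$, so the $v_j$ are integers and $v_j\ge2$. The form $\Omega_p=d\eta/dp$ lifts to a homogeneous form with no zero on $\bbC^2\setminus\{0\}$, hence to a constant multiple of $dZ_1\wedge dZ_2$. Therefore
\begin{equation}\label{ds}
d_s=\textstyle\sum v_j-2\ge4.
\end{equation}

\begin{assumption}\label{A3}
The polynomial $Q$ has weighted degree $\ell$ with $d-d_s\le\ell<d$, and $M=\{P=Q\}$ is smooth. For each $i\le s$, the part of $Q$ of degree $\ell$ restricts on $L_i$ to $c_it^\ell$ with $c_i\neq0$.
\end{assumption}

On $M$ we put $\Omega=dz/d(P-Q)$. Set $\nu=1-(d-\ell)/d_s\in[0,1)$.

To describe the geometry at infinity, let $W=\bbC^4\setminus\bigcup_{i\le s}L_i$. Let $|\eta|$ be a smooth positive function on $\bbC^3\setminus\{0\}$ that depends only on the moduli of the $\eta_j$ and is homogeneous of degree one for the weights $v_j$. We call $\{|\eta|<\varepsilon_0\}$ the \emph{tube} around $L_i$, where $\varepsilon_0$ is small and may be decreased later. On $W$, choose smooth positive functions $\rho$ and $y$ and a Hermitian metric $G$, homogeneous of degrees $1$, $0$ and $2$, such that in the tubes
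$$
\rho=|t|,\qquad y=|\eta|,\qquad G=|dt|^2+|t|^2\sum_j|\eta|^{2-2v_j}|d\eta_j|^2.
$$
Put
$$
\sigma=\rho y,\qquad x=\rho^\nu/\sigma,\qquad\text{so that}\qquad xy=\rho^{\nu-1}.
$$
On $C_0$, the function $\sigma$ is comparable to the distance to the singular set. For a weight $\varpi=\rho^a\sigma^b$ and a tensor $E$ on $W$ or on a submanifold, we write
$$
E=O(\varpi)\qquad\text{if}\qquad|\nabla^kE|_G\le C_k\,\sigma^{-k}\varpi\quad\text{for all }k\ge0.
$$

Such estimates can be read in \emph{rescaled charts}. Around a point $(t_0,\eta_0)$ of a tube, these are given by $t=t_0(1+y_0t')$ and $\eta=y_0\cdot\eta'$ with $y_0=|\eta_0|$. Around any other point $z_0$ they are given by $z=\rho(z_0)\cdot z'$. On balls of a fixed small radius in the primed coordinates, $\sigma^{-2}G$ is uniformly equivalent to the Euclidean metric and uniformly bounded in every $C^k$, and each weight varies by a bounded factor. Schauder estimates will always be applied in these charts.

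In the tube around $L_i$, define $\tau$ and $\zeta$ by
$$
\tau^{d_s}=c_it^{\ell-d},\qquad\zeta_j=\tau^{-v_j}\eta_j,\qquad\text{so that}\qquad|t\tau|=|c_i|^{1/d_s}\rho^\nu,\qquad|\zeta|\asymp x^{-1}.
$$
The hypersurface $M_i=\{P=c_it^\ell\}=\{p(\zeta)=1\}$ is a bundle over $L_i\setminus\{0\}$ with fibre $X=\{p=1\}$. Let $\pi$ and $\pi_i$ be the nearest point projections onto $C_0$ and $M_i$ for the metric $\sigma^{-2}G$. By Lemma~\ref{compare} below, $\pi$ identifies $M$ with $C_0$ where $x$ is small, and $\pi_i$ identifies $M$ with $M_i$ where $y$ is small. Since $xy\to0$, these regions cover $M$ outside a compact set.

\begin{theorem}\label{main}
Under Assumptions~\ref{A1}, \ref{A2} and \ref{A3}, there is a complete K\"ahler metric $g$ on $M$ whose K\"ahler form satisfies $\omega_g^3=c_0\,\Omega\wedge\overline\Omega$ and which has the following properties outside a compact set.
\begin{enumerate}[label=\textup{(\alph*)}]
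\item $g\asymp G|_M$ and $g=O(1)$.
\item Where $x$ is small, $g=\pi^*g_{C_0}+O(x^4)$.
\item Where $y$ is small in the tube around $L_i$,
$$
g=\pi_i^*\big(|dt|^2+|c_i|^{2/d_s}\rho^{2\nu}g_X\big)+O(y),
$$
with $g_X$ an asymptotically conical Calabi-Yau metric on $X$, in the variable $\zeta$.
\end{enumerate}
In particular, $g$ has maximal volume growth and its tangent cone at infinity is $(C_0,g_{C_0})$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.6]{CCR}. Our assumptions are those made there, with the parameter $\epsilon_0$ absorbed into $Q$; the condition $c_i\ne0$ says that the fibre $\{p=c_i\}$ is smooth. By \eqref{ds}, the rate $\beta=\min\{d_s,4\}$ of \cite{CCR} always equals $4$. The remaining hypothesis of that theorem then reads $\nu<\frac79$, and we do not need it.

In the compactification of \cite{CCR}, the functions $x$ and $y$ are comparable to defining functions of $\widehat H_{s+1}$ and of $\widehat H_1\cup\dots\cup\widehat H_s$. The metric $G|_M$ is warped $\QAC$, and $O(1)$ is the class $\mathcal C^\infty_{\mathfrak n\operatorname{Qb}}$. So (a) says that $g$ is a warped $\QAC$-metric, (b) gives the rate $\beta$, and (c) is the model at $\widehat H_i$, the cone metric on $L_i$ being $|dt|^2$. A joint form of (b) and (c), with error $O(x^4y)$, is given by \eqref{forms} and \eqref{joint}.
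\end{remark}

\section{The Laplacian on the cone}\label{s.cone}

In this section $\Delta$ is taken with respect to $\omega_0$. The link $\Sigma=\{r=1\}$ is a compact $5$-dimensional orbifold.

\begin{lemma}\label{bochner}
Let $h\ne0$ be a real harmonic function on the orbifold $C_0\setminus\{0\}$, homogeneous of degree $\gamma>0$. Then $\gamma\ge1$, and if $\gamma<2$, then $dd^ch=0$. In particular, $w_i\ge1$ for $i\le s$.
\end{lemma}
\begin{proof}
Let $V=r\pa_r$, so that $\nabla V=\operatorname{Id}$. Suppose that $\theta$ is a $1$-form with $\mathcal L_V\theta=\gamma\theta$, $d^*\theta=0$ and $d^*d\theta=0$. Then $\nabla_V\theta=(\gamma-1)\theta$, and $\nabla^*\nabla\theta=0$ because the cone is Ricci-flat. Integration by parts gives
$$
\int_{r<1}|\nabla\theta|^2=(\gamma-1)\int_\Sigma|\theta|^2.
$$
Taking $\theta=dh$ shows that $\gamma\ge1$. This applies to $h=\operatorname{Re}z_i$.

The form $dd^ch$ is closed and primitive of type $(1,1)$, hence coclosed. Thus $\theta=\iota_Vdd^ch$ is coclosed and satisfies $d\theta=\gamma\,dd^ch$, so the identity above applies to it. Since $\iota_Vd\theta=\gamma\theta$, a second integration by parts gives
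$$
\gamma\int_\Sigma|\theta|^2=\int_{r<1}|d\theta|^2\le2\int_{r<1}|\nabla\theta|^2=2(\gamma-1)\int_\Sigma|\theta|^2.
$$
If $\gamma<2$, this forces $\theta=0$, and so $dd^ch=0$.
\end{proof}

The second estimate in the next lemma has no loss, even when $\gamma$ is the degree of a harmonic function. This is what yields the exact rate $4$ in Theorem~\ref{main}.

\begin{lemma}\label{cone}
Let $-5<\gamma<2$ with $\gamma\ne-4$, and let $f=O(\rho^{\gamma-2}y^{-1})$ on the regular part of $C_0\cap\{r\ge1\}$. Then $\Delta u=f$ has a solution such that, for $r\ge4$,
$$
u=O(\rho^{\gamma+\varepsilon})\quad\text{for every }\varepsilon>0,\qquad dd^cu=O(\rho^\gamma\sigma^{-2}).
$$
\end{lemma}
\begin{proof}
We may as well solve $4\Delta u=f$. Let $Y_n$ be an orthonormal basis of real eigenfunctions on $\Sigma$, with eigenvalues $\gamma_n(\gamma_n+4)$ and $\gamma_n\ge0$, so that $r^{\gamma_n}Y_n$ is harmonic. The singular set of $\Sigma$ has codimension $4$, so $y^{-1}\in L^{7/2}(\Sigma)$. Hence $f=\sum f_n(r)Y_n$ with $(\sum f_n^2)^{1/2}\le Cr^{\gamma-2}$. We look for $u=\sum u_n(r)Y_n$.

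If $\gamma_n\ge2$, take
$$
u_n(r)=-\frac1{2\gamma_n+4}\int_1^\infty\min\big\{(r/r')^{\gamma_n},(r'/r)^{\gamma_n+4}\big\}f_n(r')\,r'\,dr'.
$$
The minimum is at most $\min\{(r/r')^2,(r'/r)^6\}$. So Minkowski's inequality gives $(\sum_{\gamma_n\ge2}u_n^2)^{1/2}\le Cr^\gamma$.

For the finitely many $n$ with $\gamma_n<2$, write $u_n=a_nr^{\gamma_n}$. The equation becomes
$$
(r^{2\gamma_n+5}a_n')'=r^{\gamma_n+5}f_n.
$$
The right side is bounded by $Cr^{\gamma+\gamma_n+3}$. This exponent is not $-1$, because $\gamma_n=0$ or $\gamma_n\ge1$. Integrating twice, each time from $\infty$ if the integral converges and from $1$ otherwise, we get a solution with
$$
|a_n'|\le Cr^{\gamma-\gamma_n-1},\qquad|a_n|\le Cr^{\gamma-\gamma_n}(1+\log r).
$$
Here convergence refers to the power that bounds the integrand.

Fix $R\ge4$ and put $h=\sum_{\gamma_n<2}a_n(R)r^{\gamma_n}Y_n$. By Lemma~\ref{bochner}, $dd^ch=0$. For $R/4<r<4R$, the function $u-h$ has norm at most $CR^\gamma$ in $L^2(\Sigma)$, and $4\Delta(u-h)=f$ has norm at most $CR^{\gamma-2}$ in $L^{7/2}(\Sigma)$. Rescale by $R$ and use the interior $W^{2,7/2}$ estimate in orbifold charts. Since $W^{2,7/2}\subset C^0$ in dimension $6$, we get $|u-h|\le CR^\gamma$ for $R/2<r<2R$. As $\sigma^2f=O(\rho^\gamma)$, Schauder estimates then give $u-h=O(\rho^\gamma)$ at $r=R$, uniformly in $R$. Both claims follow, since $dd^cu=dd^c(u-h)$ and $h/\log R=O(\rho^\gamma)$ there.
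\end{proof}

\section{An approximate solution}\label{s.approx}

From now on, estimates on $W$ are made in regions where $\rho$ is large and $x$ is bounded. The first lemma justifies this and compares $M$ with its two models.

\begin{lemma}\label{compare}
Outside a compact set, $M$ lies in $W$, the function $x$ is bounded on $M$, and $M$ is a uniformly smooth hypersurface in the rescaled charts. It is a normal graph over $C_0$ where $x$ is small, and over $M_i$ where $y$ is small. In these two regions respectively, any covariant tensor $E=O(\varpi)$ on $W$ satisfies
$$
E|_M=\pi^*(E|_{C_0})+O(x^4\varpi),\qquad E|_M=\pi_i^*(E|_{M_i})+O(x^4y\varpi).
$$
\end{lemma}
\begin{proof}
In the coordinates $(t,\eta)$, each monomial of $Q$ has degree at most $\ell$ in $t$. Apart from $c_it^\ell$, it either contains some $\eta_j$ or has degree at most $\ell-w_i\le\ell-1$ in $t$. So at a point of $M$ with $|\eta|$ small and $|t|$ large, we have $|\tau|^{d_s}\le2|p(\eta)|\le C|\eta|^{d_s}$. This shows that $\eta\ne0$ and that $x$ is bounded. Where $x$ is bounded, $\rho^{-1}\le xy\le Cy$, and hence
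\begin{equation}\label{F}
F:=t^{-d}(P-Q)=p(\eta)-\tau^{d_s}\big(1+O(y)\big).
\end{equation}
In a rescaled chart, put $\lambda=(\tau/y_0)^{d_s}=O(x^{d_s})$, a function of $t'$ alone. The equations of $C_0$, $M_i$ and $M$ are then
$$
p(\eta')=0,\qquad p(\eta')=\lambda,\qquad p(\eta')=\lambda+O(x^{d_s}y),
$$
and $dp(\eta')$ is bounded below because $|\eta'|\asymp1$. Where $y$ is bounded below, the equations of $C_0$ and $M$ are $P(z')=0$ and $P(z')=O(\rho^{\ell-d})=O(x^{d_s})$, and $dP(z')$ is bounded below near $C_0$. By the implicit function theorem, $M$ is a graph of size $x^{d_s}$ over $C_0$, respectively $x^{d_s}y$ over $M_i$, in every $C^k$ norm. The lemma follows since $d_s\ge4$.
\end{proof}

We will use the following standard way of filling in a potential; compare \cite{vanC}.

\begin{lemma}\label{fill}
Let $\varphi$ be smooth and strictly plurisubharmonic outside a compact subset of a smooth affine variety, with $\varphi\to\infty$ at infinity. After a modification on a compact set, $\varphi$ is strictly plurisubharmonic everywhere. If $|\pa\varphi|^2/\varphi\to1$ for the metric $dd^c\varphi$, then after adding any large constant,
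\begin{equation}\label{54}
\varphi\ge1\qquad\text{and}\qquad|\pa\varphi|^2\le\tfrac54\varphi\qquad\text{everywhere.}
\end{equation}
\end{lemma}
\begin{proof}
Take $T$ large and $H$ smooth and convex, constant on $(-\infty,T]$ and equal to the identity on $[T+1,\infty)$. Then $H(\varphi)$ extends by a constant to a global plurisubharmonic function. Add $\varepsilon\chi\|z\|^2$, where $\chi$ has compact support and equals $1$ near $\{H(\varphi)\le T+1\}$, and $\varepsilon$ is small. For \eqref{54}, note that adding a constant does not change $|\pa\varphi|^2$.
\end{proof}

We next extend $r^2$ to $W$. The function $r$ is homogeneous and is invariant under the Reeb flow, which rotates $t$ and fixes $\eta$. So near $L_i$ we have $r^2=|t|^2\Phi$, where $\Phi$ is a smooth $\Gamma$-invariant function of $Z$. By invariance $\Phi$ has no linear term, and the Hermitian part of its quadratic term is positive definite. After a linear change of $Z$,
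\begin{equation}\label{taylor}
\Phi=1+N+\operatorname{Re}q+O(y^3),\qquad N=|Z|^2,
\end{equation}
with $q$ an invariant holomorphic quadratic form. The monodromy preserves $\Phi$ and commutes with the $\bbC^*$-action of weights $v_j$, so it preserves each term of \eqref{taylor}.

Let $\bbT$ be the closed group of diagonal unitary maps of $\bbC^3$ generated by the monodromy and by the unit circle in $\bbC^*$. Extend $N$ to a smooth positive $\bbT$-invariant function on $\bbC^3\setminus\{0\}$, homogeneous of degree $2$. Extend $q$ to a polynomial of weighted degree $2$. Extend the remainder to a function of $\eta$ that is $O(y^3)$, using a homogeneous tubular neighbourhood of $\{p=0\}\setminus\{0\}$. By averaging, all three terms can be kept invariant under the monodromy. A partition of unity now gives a smooth function $\phi_0$ on $W$, homogeneous of degree $2$, which equals $r^2$ on $C_0$ and $|t|^2\Phi$ in the tubes.

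Define $c'$ by $(dd^cN)^2=c'\,\Omega_p\wedge\overline\Omega_p$ on $\{p=0\}$. For functions of $\zeta$, the symbol $O(|\zeta|^a)$ includes the corresponding bounds on all derivatives for the cone metric $\sum|\zeta|^{2-2v_j}|d\zeta_j|^2$.

\begin{lemma}\label{ale}
There is a unique smooth strictly plurisubharmonic function $\psi$ on $X$ such that
$$
(dd^c\psi)^2=c'\,\Omega_p\wedge\overline\Omega_p,\qquad\psi-N=O(|\zeta|^{-2}).
$$
\end{lemma}
\begin{proof}
Uniqueness follows from the maximum principle. By scaling, the end of $X$ is a graph of relative size $O(|\zeta|^{-d_s})$ over $\{p=0\}$. So after Lemma~\ref{fill}, $dd^cN$ is an asymptotically conical K\"ahler form on $X$ that solves the equation up to a factor $1+O(|\zeta|^{-d_s})$.

If $d_s>4$, we apply \cite[Theorem~2.1(i)]{CH}. It says that on an asymptotically conical K\"ahler surface with radius function $R$, the equation $(\omega+dd^cu)^2=e^f\omega^2$ with $f=O(R^{-4-\varepsilon})$ has a solution $u=O(R^{-2})$.

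If $d_s=4$, then all $v_j=2$ and $\Gamma=\{\pm1\}$. In suitable linear coordinates, $p=a\sum\zeta_j^2$ with $a>0$, and $N$ equals the Euclidean norm $\|\zeta\|$ on $\{p=0\}$. Then $N=\|\zeta\|+O(|\zeta|^{-2})$ on $X$, and we take the Eguchi-Hanson potential $\psi=(\|\zeta\|^2+a^{-1})^{1/2}$; see \cite{Stenzel}.
\end{proof}

Let $g_X$ be the metric with K\"ahler form $dd^c\psi$. By uniqueness, $\psi$ is invariant under the stabilizer of $p$ in $\bbT$. Extend it invariantly to $\bbC^3\setminus\{0\}$, so that $\psi-N$ vanishes near $0$ and is still $O(|\zeta|^{-2})$. A change of branch of $t$ or $\tau$ moves $\zeta$ by an element of this stabilizer, since $p(\zeta)=P/(c_it^\ell)$ is single-valued. We may therefore define
$$
\phi=\phi_0+\sum_{i\le s}\chi_i\,|t\tau|^2(\psi-N)(\zeta),
$$
where $\chi_i$ is a cutoff function of $y$, supported in the tube around $L_i$ and equal to $1$ near $L_i$.

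\begin{proposition}\label{approx}
Outside a compact subset of $M$, the form $\omega=dd^c\phi|_M$ is K\"ahler and its metric satisfies \textup{(a), (b)} and \textup{(c)}. Moreover, $\phi\asymp\rho^2$, $|\pa\phi|^2/\phi\to1$ at infinity, and
\begin{equation}\label{error}
\frac{\omega^3}{c_0\,\Omega\wedge\overline\Omega}=1+O(x^4y).
\end{equation}
\end{proposition}
\begin{proof}
We have $\phi-\phi_0=O(\rho^{2\nu}x^2)=O(\sigma^2x^4)$. Consider first the region where $y$ is small. Let $dd^c_\eta$ denote $dd^c$ at fixed $t$, and put
$$
\alpha_0=dd^c|t|^2+|t|^2dd^c_\eta N,\qquad\alpha_1=dd^c\phi_0-\alpha_0,\qquad\alpha_2=dd^c_\eta(\phi-\phi_0).
$$
The estimates $|t|^2(\Phi-1)=O(\sigma^2)$ and $\phi-\phi_0=O(\sigma^2x^4)$ are preserved by $t\pa_t$ and $\bar t\pa_{\bar t}$, while $dt/t=O(y/\sigma)$. So for these two functions, a derivative in $t$ is smaller by a factor $y$ than a derivative in $\eta$. With \eqref{taylor}, this gives
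\begin{equation}\label{forms}
dd^c\phi=\alpha_0+\alpha_1+\alpha_2+O(x^4y),\qquad\alpha_0=O(1),\quad\alpha_1=O(y),\quad\alpha_2=O(x^4).
\end{equation}
Since $N(\eta)=|\tau|^2N(\zeta)$, it follows in the same way that
$$
dd^c\phi=dd^c|t|^2+|t\tau|^2\zeta^*dd^c\psi+O(y).
$$
By Lemma~\ref{compare}, this gives (c), and hence positivity and (a) where $y$ is small. There $\phi=|t|^2+O(\sigma^2)$, so $|\pa\phi|^2/\phi=1+O(y)$.

On all of $W$ we have $d\phi_0=O(\rho)$ and $dd^c\phi_0=O(1)$. Where $x$ is small, Lemma~\ref{compare} therefore gives (b), and hence positivity and (a). It also shows that $\phi/\pi^*r^2$ and $|\pa\phi|^2/\phi$ are $1+O(x^4)$, because $|\pa r^2|^2=r^2$ on the cone.

It remains to prove \eqref{error}. Where $y$ is bounded below, this holds because in the rescaled charts both the potential and the defining function differ from those of the cone by $O(x^4)$. Where $y$ is small, define for a $(1,1)$-form $\alpha$ and a holomorphic function $K$ on the tube
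$$
\cD(\alpha,K)=-\frac{|t|^{2d}\,\alpha^3\wedge dK\wedge d\overline K}{c_0\,dz\wedge d\bar z}
=\mathrm{const}\cdot\frac{\alpha^3\wedge dK\wedge d\overline K}{|t|^4\,dt\wedge d\eta\wedge d\bar t\wedge d\bar\eta}.
$$
The second equality uses $\sum w_j=d+3$. The left side of \eqref{error} is $\cD(dd^c\phi,F)|_M$, and likewise $\cD(\alpha_0+\alpha_1,p)=1$ on $C_0$. By \eqref{ds}, $\cD(\alpha,K)=O(1)$ whenever $\alpha=O(1)$ and $dK=O(y^{d_s}/\sigma)$. By \eqref{F}, $dF-dp=O(x^4y\cdot y^{d_s}/\sigma)$. Now expand the cube using \eqref{forms}. Every term containing both $\alpha_1$ and $\alpha_2$ is $O(x^4y)$, so
\begin{equation}\label{split}
\cD(dd^c\phi,F)=\cD(\alpha_0+\alpha_2,p)+\big[\cD(\alpha_0+\alpha_1,p)-\cD(\alpha_0,p)\big]+O(x^4y).
\end{equation}

On each level set of $p$, the function $\cD(\alpha_0,p)$ is a fixed multiple of $(dd^cN)^2/(c'\,\Omega_p\wedge\overline\Omega_p)$. So it is constant on $C_0$, and letting $y\to0$ shows that the multiple is $1$. The bracket in \eqref{split} is thus $O(y)$ and vanishes on $C_0$. It is therefore $O(x^4y)$ on $M$, by Lemma~\ref{compare} where $x$ is small and trivially elsewhere.

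Finally, $\cD(\alpha_0+\alpha_2,p)$ is the same quotient with $N$ replaced by $|\tau|^2\psi(\zeta)$. It is $O(1)$, and by Lemma~\ref{ale} and scaling it equals $1$ on $M_i$. By Lemma~\ref{compare}, it is $1+O(x^4y)$ on $M$.
\end{proof}

\section{The complex Monge-Amp\`ere equation}\label{s.ma}

By Lemma~\ref{fill}, we may assume that $\omega=dd^c\phi$ is K\"ahler on all of $M$. Modify $\rho$, $\sigma$ and $G$ on a compact set so that they are smooth and positive on $M$, keeping the relations $x=\rho^\nu/\sigma$ and $y=\sigma/\rho$. Since $x$ and $y$ are bounded and $\nu\ge0$,
\begin{equation}\label{sigma}
C^{-1}\le\sigma\le C\rho.
\end{equation}
Put $\delta=(1-\nu)/2$, so that $xy=\rho^{-2\delta}$. We first invert the Laplacian of $\omega$ approximately.

\begin{proposition}\label{linear}
Let $\varpi=\rho^\mu\sigma^{-3}$ with $-4<\mu<3$ and $\mu\ne-3$. For each $f=O(\varpi)$ on $M$, there is a function $u$ such that
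$$
u=O(\rho^\delta\sigma^2\varpi),\qquad dd^cu=O(\varpi),\qquad\Delta u=f+O(\rho^{-\delta}\varpi).
$$
\end{proposition}
\begin{proof}
On $X$ we have $\Delta_X\psi=2$ and $|\pa\psi|^2/\psi\to1$. Choose a constant $B$ so large that $\Psi=\psi+B$ satisfies \eqref{54} on $X$ and $\Psi\ge1$ on $\bbC^3\setminus\{0\}$. Then
$$
\Delta_X\Psi^{-1/2}=-\Psi^{-3/2}+\tfrac34\Psi^{-5/2}|\pa\Psi|^2\le-\tfrac1{16}\Psi^{-3/2}.
$$
Note that $|t\tau|\Psi(\zeta)^{1/2}\asymp\sigma$. Patching with cutoff functions, we obtain a positive function $b$ on $M$ that equals $\rho^\mu|t\tau|^{-1}\Psi(\zeta)^{-1/2}$ where $y$ is small and satisfies $b\asymp\sigma^2\varpi$ and $b=O(\sigma^2\varpi)$. As before, derivatives in $t$ gain a factor $y$. So by (c) and Lemma~\ref{compare},
$$
\Delta b=\pi_i^*\big(\rho^\mu|t\tau|^{-3}\Delta_X\Psi^{-1/2}\big)+O(y\varpi)\le-c\,\varpi
$$
for some $c>0$, provided that $y$ is small enough. On the rest of $M$ we have $\Delta b\le C\varpi$ and $\rho^{-2}b\asymp\varpi$. Hence, for a large constant $\Lambda$,
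$$
(\Delta-\Lambda\rho^{-2})\,b\le-c\,\varpi\qquad\text{on }M.
$$
Solve $(\Delta-\Lambda\rho^{-2})u_1=f$ with zero boundary values on an exhaustion of $M$. The maximum principle gives $|u_1|\le Cb$ uniformly. Passing to a limit and using Schauder estimates, we obtain $u_1=O(\sigma^2\varpi)$ on $M$ with
$$
\Delta u_1=f+f_1,\qquad f_1=\Lambda\rho^{-2}u_1=O(y^2\varpi)=O(\rho^{\mu-3}y^{-1}).
$$

We remove $f_1$ on the cone. Let $\chi$ be a cutoff function of $x$, equal to $1$ near $x=0$ and supported where $x$ is small. Then $\rho$ is large on its support, and $1-\chi=O(x)$. Transfer $\chi f_1$ to $C_0$ by $\pi$, extend it by zero, and apply Lemma~\ref{cone} with $\gamma=\mu-1$. Since $\rho^{\mu-1}=\sigma^2y\varpi$, the solution $u_0$ satisfies
$$
u_0=O(\rho^\delta\sigma^2y\varpi),\qquad dd^cu_0=O(y\varpi).
$$
Put $u_2=\chi\,\pi^*u_0$ on $M$. We apply Lemma~\ref{compare} to the form $dd^c(\pi^*u_0)$ on the tubular neighbourhood of $C_0$. Using $d\chi=O(x/\sigma)$ and $xy\rho^\delta=\rho^{-\delta}$, we get
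$$
dd^cu_2=\chi\,\pi^*dd^cu_0+O(\rho^{-\delta}\varpi).
$$
By (b), it follows that $\Delta u_2=\chi^2f_1+O(\rho^{-\delta}\varpi)$. Since $(1-\chi^2)f_1=O(xy^2\varpi)$, the function $u=u_1-u_2$ has the required properties.
\end{proof}

For the nonlinear equation we use the following classical result. Existence is due to Cheng and Yau \cite{CY}. The last sentence follows from the second and higher order estimates of \cite{Yau}, as in \cite[\S~3]{TY1}.

\begin{theorem}\label{chengyau}
Let $\omega_1$ be a complete K\"ahler metric on a complex $n$-fold. Suppose that each point is the centre of a holomorphic coordinate ball of fixed radius in which the metric is uniformly equivalent to the Euclidean one and uniformly bounded in every $C^k$. Let $f$ be bounded with all its derivatives, and let $0<\varepsilon\le1$. Then
$$
(\omega_1+dd^cu_\varepsilon)^n=e^{f+\varepsilon u_\varepsilon}\omega_1^n
$$
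has a solution $u_\varepsilon$ that is bounded with all its derivatives and satisfies $\omega_1+dd^cu_\varepsilon\asymp\omega_1$. If $\sup|u_\varepsilon|$ is bounded independently of $\varepsilon$, then all these bounds are independent of $\varepsilon$.
\end{theorem}

\begin{proposition}\label{global}
Let $\omega_1=dd^c\varphi$ be a K\"ahler form on $M$ whose metric satisfies \textup{(a)}, where $\varphi\asymp\rho^2$ satisfies \eqref{54}. For each $f=O(\rho^{-4})$, there is a function $u=O(\rho^{-2})$ with $\omega_1+dd^cu\asymp\omega_1$ and $(\omega_1+dd^cu)^3=e^f\omega_1^3$.
\end{proposition}
\begin{proof}
The metric is complete because $\rho$ is proper and $|d\rho|$ is bounded. By (a) and \eqref{sigma}, Theorem~\ref{chengyau} applies. We claim that for a large constant $A$ independent of $\varepsilon$,
\begin{equation}\label{barriers}
u_-:=-\int_\varphi^\infty\big((1+A\lambda^{-2})^{1/3}-1\big)\,d\lambda\ \le\ u_\varepsilon\ \le\ u_+:=\frac A\varphi.
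\end{equation}
Note that $-A/\varphi\le u_-\le0$ and $|f|\le C\varphi^{-2}$. All traces and norms below refer to $\omega_1$.

By \eqref{54}, $\Delta u_+=-3A\varphi^{-2}+2A\varphi^{-3}|\pa\varphi|^2\le-\frac A2\varphi^{-2}$. For $\kappa>0$, the function $u_\varepsilon-u_+-\kappa\varphi$ attains its maximum. At that point, the inequality of arithmetic and geometric means gives
$$
e^{(f+\varepsilon u_\varepsilon)/3}\le1+\tfrac13\Delta u_\varepsilon\le1+\kappa-\tfrac A6\varphi^{-2}\le e^{f/3}+\kappa
$$
if $A$ is large. So $u_\varepsilon\le C\kappa/\varepsilon$ there, and hence $u_\varepsilon\le u_++\kappa\varphi+C\kappa/\varepsilon$ everywhere. Letting $\kappa\to0$ proves the upper bound.

Next, $\omega_-:=\omega_1+dd^cu_-$ equals $dd^cH(\varphi)$ with $H'(\varphi)^3=1+A\varphi^{-2}$. Its eigenvalues are $H'$, $H'$ and $H'+H''|\pa\varphi|^2$. By \eqref{54}, their product is
$$
1+A\varphi^{-2}-\tfrac23A\varphi^{-3}|\pa\varphi|^2\ge1+\tfrac A6\varphi^{-2}\ge e^f
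$$
if $A$ is large. Since $1\le H'\le C$, we have $\omega_1\le C\omega_-$. At a minimum of $u_\varepsilon-u_-+\kappa\varphi$, we therefore have $\omega_1+dd^cu_\varepsilon\ge(1-C\kappa)\omega_-$, and so $e^{\varepsilon u_\varepsilon}\ge(1-C\kappa)^3$. For small $\kappa$, this gives $u_\varepsilon\ge u_--\kappa\varphi-C\kappa/\varepsilon$ everywhere. Letting $\kappa\to0$ proves \eqref{barriers}.

By Theorem~\ref{chengyau}, a subsequence of the $u_\varepsilon$ converges as $\varepsilon\to0$ to a solution $u$ with $\omega_u:=\omega_1+dd^cu\asymp\omega_1$. It has bounded derivatives of all orders, and $|u|\le C\rho^{-2}$. Interpolating between $C^0$ and $C^6$ on balls of fixed size gives $|\nabla^ju|\le C\rho^{-1}$ for $j\le3$. By \eqref{sigma}, $\sigma^{-2}u$ is then bounded in $C^3$ in the rescaled charts. Differentiating the equation and applying Schauder estimates bounds it in every $C^k$, so $\omega_u=O(1)$. Finally, $u$ solves the uniformly elliptic linear equation
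$$
dd^cu\wedge(\omega_1^2+\omega_1\wedge\omega_u+\omega_u^2)=(e^f-1)\,\omega_1^3.
$$
As $\sigma^2(e^f-1)=O(\rho^{-2})$, Schauder estimates give $u=O(\rho^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a function $U$ on $M$, put
$$
\cE(U)=\frac{(\omega+dd^cU)^3}{c_0\,\Omega\wedge\overline\Omega}-1.
$$
Choose $4\nu-1=\mu_0>\mu_1>\dots>\mu_J=-4$ with gaps at most $\delta$ and with no $\mu_j$ equal to $-3$. Let $\varpi_j=\rho^{\mu_j}\sigma^{-3}$. Note that $\mu_0<3$ and $\varpi_0=x^4y\le C\rho^{-2\delta}$. We construct functions $U_j$ with
$$
U_j=O(\rho^{-\delta}\sigma^2),\qquad dd^cU_j=O(x^4y),\qquad\cE(U_j)=O(\varpi_j).
$$
By \eqref{error} we can take $U_0=0$. Given $U_j$ with $j<J$, apply Proposition~\ref{linear} to $f=-\cE(U_j)$ and set $U_{j+1}=U_j+u$. The first two estimates persist. Expanding the cube and using \eqref{error},
$$
\cE(U_{j+1})=\cE(U_j)+\Delta u+O(x^4y\,\varpi_j)=O(\rho^{-\delta}\varpi_j)=O(\varpi_{j+1}).
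$$

By Proposition~\ref{approx}, the function $\varphi=\phi+U_J$ is strictly plurisubharmonic near infinity, with $\varphi\asymp\rho^2$ and $|\pa\varphi|^2/\varphi\to1$. Modify it as in Lemma~\ref{fill}. By \eqref{sigma}, $f=\log\big(c_0\,\Omega\wedge\overline\Omega/(dd^c\varphi)^3\big)$ is $O(\rho^{-4})$. Proposition~\ref{global} now gives a complete K\"ahler form $\omega_g=dd^c(\varphi+u)$ with $\omega_g^3=c_0\,\Omega\wedge\overline\Omega$. Since $dd^cu=O(\rho^{-2}\sigma^{-2})$ and $\rho^{-2}\sigma^{-2}\le C\rho^{4\nu-1}\sigma^{-3}$, we have
\begin{equation}\label{joint}
\omega_g=\omega+O(x^4y).
\end{equation}
So $g$ inherits (a), (b) and (c) from Proposition~\ref{approx}.

The last assertion of the theorem follows from these in the usual way. Fix a small $\varepsilon>0$. By (b), outside a compact set $\pi$ changes lengths by a factor at most $1+\varepsilon$ on $\{y\ge\varepsilon^2\}$. On $\{y\le\varepsilon\}$, both $g$ and $g_{C_0}$ are within a factor $1+C\varepsilon$ of metrics for which $t$ is a Riemannian submersion onto $L_i$. In $\{y\le\varepsilon^2\}$, the fibres have diameter at most $C\varepsilon^2\rho$. So a path in $\{y\le\varepsilon\}$ with ends on $\{y=\varepsilon^2\}$, in either space, can be replaced by one in the other at the cost of a factor $1+C\varepsilon$ and an additive error $C\varepsilon^2\rho$. These additive errors are absorbed, because each crossing of $\{\varepsilon^2\le y\le\varepsilon\}$ has length at least $C^{-1}\varepsilon\rho$. Thus for large $R$, the balls of radius $R$ in $M$ and $C_0$ are at Gromov-Hausdorff distance at most $C\varepsilon R$, and $C_0$ is the tangent cone at infinity. By (b), these balls have volume at least $C^{-1}R^6$.
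\end{proof}

\section{Examples}\label{s.ex}

To apply Theorem~\ref{main} to $C_{k,l}=\{z_1^lz_2^k=z_3z_4\}$, we need a cone metric that is smooth in the orbifold sense. This comes from known results in toric geometry, by an argument that \cite[\S~3]{CCR} credits to Apostolov. We recall it briefly.

\begin{lemma}\label{toric}
The variety $C_{k,l}$ has a torus-invariant Calabi-Yau cone metric that is an orbifold metric away from the apex.
\end{lemma}
\begin{proof}
The variety is toric, and its fan is the cone spanned by the vectors $n_a=(1,0,0)$, $(1,k,0)$, $(1,l,1)$, $(1,0,1)$. For a Reeb vector $\xi=(3,\xi_2,\xi_3)$, the slice $\{\langle\cdot,\xi\rangle=1\}$ of the dual cone is a quadrilateral, labelled by the affine functions $\langle\cdot,n_a\rangle$. By \cite{MSY}, the volume functional has a critical point $\xi$. This means that the barycentre of the slice is $(\frac13,0,0)$, where all four labels agree.

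By \cite[Theorem~1.6]{Legendre16} (see also \cite[\S~3]{dBL}), a simple labelled polytope whose labels agree at its barycentre, rational or not, has a K\"ahler-Einstein symplectic potential satisfying Guillemin's boundary conditions. The associated cone metric is Ricci-flat and satisfies the boundary conditions determined by the $n_a$ \cite[\S~2]{Legendre11}. Away from the apex the dual cone is simple, and there these are the conditions for the metric to be smooth in the orbifold charts \cite[\S~1]{ACGT}.
\end{proof}

For $k\ge2$, the cone $C_{k,1}$ is singular along $L_1$, and $C_{k,k}$ is singular along $L_1$ and $L_2$. In each case the transverse singularity is $\{\eta^k=\eta_3\eta_4\}\cong\bbC^2/\bbZ_k$, with weights $(2,k,k)$ and $d_s=2k$. So Assumptions~\ref{A1} and \ref{A2} hold. The two examples below check Assumption~\ref{A3}, and thereby prove Theorem~\ref{intro}.

\begin{example}
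Let $l=1$ and $Q=z_1^m+1$ with $1\le m\le2k-1$. A critical point of $P-Q$ has $z_1=z_3=z_4=0$, so it does not lie on $M$. Thus $M$ is smooth, and clearly $c_1\neq0$.

The weights satisfy $d=w_1+kw_2=w_3+w_4$, and so $w_1+w_2=3$. Lemma~\ref{bochner} gives $w_2\le2$, and hence $\ell=mw_1\ge w_1\ge d-2k$. The volume of the link is proportional to $d/(w_1w_2w_3w_4)$; see \cite{GMSY}. Minimizing it gives $w_3=w_4$ and
$$
d/w_1=k+\sqrt{k^2-k+1}>2k-1,
$$
so $\ell<d$. For comparison, \cite[Example~3.2]{CCR} reaches $m\le4$ when $k=3$ and $m\le6$ when $k=4$.
\end{example}

\begin{example}
Let $l=k$. The cone is the quotient of the conifold $\{z_1z_2=ab\}$ by an isometric action of $\bbZ_k$, with $z_3=a^k$ and $z_4=b^k$. Its weights are $(\frac32,\frac32,\frac{3k}2,\frac{3k}2)$ and $d=3k$. For $Q=z_1^m+z_2^m+c$ we have $c_1,c_2\neq0$ and $\ell=\frac{3m}2$. The condition $d-d_s\le\ell<d$ thus reads $\frac{2k}3\le m<2k$, whereas \cite[Example~3.3]{CCR} requires $m<\frac{46k}{27}$. Since a polynomial has finitely many critical values, $M$ is smooth for all but finitely many $c$.
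\end{example}

\end{document}
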